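\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cu}{C^{\mathrm u}}
\newcommand{\Cr}{C^{\mathrm r}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

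\title[Character density and the Kac condition]
{Character Density for Compact Quantum Groups and the Kac Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Woronowicz asked in 1987 whether the irreducible characters of a compact
quantum group span a dense subspace of the cocommutative elements of its
$C^*$-algebra. Han recently gave a counterexample of Kac type in the
universal completion. We show that every such counterexample is caused by
the choice of tensor norm: for every compact quantum group of Kac type,
character density holds in the universal $C^*$-algebra when the coproduct
is taken in the maximal tensor product. For the usual minimal tensor
product it holds under Kirchberg's factorization property. This answers
the question positively for $O_N^+$, $U_N^+$ and $S_N^+$. For finite
extensions we prove a converse. Without the Kac condition, no choice of
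norm helps: we construct a compact matrix quantum group with a continuous
class function that is cocommutative in the maximal tensor product and lies
at distance $1/2$ from the span of the characters. Finally, we prove
character density for all Drinfeld--Jimbo deformations of compact Lie
groups.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function $f$ on a compact group can be approximated uniformly
by linear combinations of characters if and only if $f(st)=f(ts)$ for all
$s,t$. For a compact quantum group $\G$ the latter condition becomes
$\Delta(x)=\Sigma\Delta(x)$, where $\Sigma$ is the flip, and such an $x$ is
called \emph{cocommutative}. Woronowicz showed that in the Hopf $*$-algebra
$\Pol(\G)$ the cocommutative elements are the linear combinations of the
irreducible characters $\chi_U$. He then asked for the $C^*$-algebraic
version of this fact
\cite[Proposition~5.11 and the subsequent question]{Woronowicz1987}.

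In the universal completion $A=\Cu(\G)$ the question has two natural
readings, because the coproduct extends to a $*$-homomorphism
$\Delta_\gamma:A\to A\otimes_\gamma A$ for both $\gamma=\min$ and
$\gamma=\max$. Put
\[
 Z_\gamma(\G)=\{x\in A:\Delta_\gamma(x)=\Sigma\Delta_\gamma(x)\},
\]
and let $\cK(\G)\subset A$ be the closed span of the characters. Then
\begin{equation}\label{eq:inclusions}
 \cK(\G)\subset Z_{\max}(\G)\subset Z_{\min}(\G).
\end{equation}
The customary reading uses $Z_{\min}$. The smaller algebra $Z_{\max}$ asks
for the identity $f(st)=f(ts)$ whenever $s$ and $t$ are commuting
representations of $A$, whether or not they act on separate tensor factors.

Lemeux's averaging argument \cite[Theorem~1.4]{Lemeux2015} gives equality
in \eqref{eq:inclusions} for coamenable quantum groups of Kac type.
Alaghmandan and Crann \cite{AlaghmandanCrann2017} proved density theorems
in $L^2(\G)$ and $L^\infty(\G)$. The published version of their paper also
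asserts norm density in the reduced algebra, which would cover every
coamenable $\G$. That assertion is withdrawn in their revised version (see
the discussion after Theorem~3.7 there), and we do not use it. In 2026,
Han \cite{Han2026} twisted the dual of a Kazhdan group to obtain a quantum
group of Kac type with $\cK(\G)\neq Z_{\min}(\G)$.

Han's example suggests that the Kac condition has no bearing on the
universal problem. It also does not decide the problem for the quantum
groups in common use, such as the free orthogonal and quantum permutation
groups. Our main result shows that the Kac condition is decisive once the
two inclusions in \eqref{eq:inclusions} are considered separately.
Following \cite{Kirchberg1994,BhattacharyaWang2016}, we say that a quantum
group $\G$ of Kac type has the \emph{factorization property} if its Haar
state is an amenable trace on $\Cu(\G)$.

\begin{theorem}\label{thm:main}
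\leavevmode
\begin{enumerate}
\item[(i)] Every compact quantum group $\G$ of Kac type satisfies
$Z_{\max}(\G)=\cK(\G)$.
\item[(ii)] If $\G$ also has the factorization property, then
$Z_{\min}(\G)=\cK(\G)$. This applies to $O_N^+$ and $U_N^+$ for $N\geq2$,
and to $S_N^+$ and the quantum reflection groups $H_N^{s+}$ for $N\geq4$.
\item[(iii)] There are a compact matrix quantum group $\D$, with a
fundamental representation of dimension $8$, and an element
$x\in Z_{\max}(\D)$ such that
\[
 \dist(x,\cK(\D))=\tfrac12 .
\]
\end{enumerate}
\end{theorem}

Thus, in the Kac case, only the second inclusion in \eqref{eq:inclusions}
can be strict. In particular, Han's projection is not cocommutative in the
maximal tensor product. Outside the Kac case the first inclusion can be
strict, so Woronowicz's statement fails however the tensor square is
completed. The example in (iii) is built from two free orthogonal quantum
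groups and makes no use of property~$(T)$.

The hypothesis in (ii) is not an artifact of the proof. Finite quotients
and their components are defined in Section~\ref{sec:components}, and the
semidirect product $M\rtimes\G$ in Section~\ref{sec:factorization}.

\begin{theorem}\label{thm:converse}
Let $\G$ be of Kac type, with a finite quotient group $Q$ whose kernel has
the factorization property. The following are equivalent.
\begin{enumerate}
\item[(a)] $\G$ has the factorization property.
\item[(b)] $Z_{\min}(M\rtimes\G)=\cK(M\rtimes\G)$ for every finite abelian
group $M$ with an action of $Q$.
\item[(c)] Each component $A_q$ of $\Cu(\G)$, $q\in Q$, has an amenable
trace.
\end{enumerate}
These conditions can fail when $|Q|=2$ and the kernel is the dual of a
residually finite group.
\end{theorem}

The last result concerns the basic examples that are not of Kac type.

\begin{theorem}\label{thm:lie}
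If $\G$ has the fusion rules of a compact connected Lie group, then the
characters span a dense subspace of the cocommutative elements of
$\Cr(\G)$. In particular, $Z_{\min}(G_q)=\cK(G_q)$ for every
Drinfeld--Jimbo deformation $G_q$, $0<q<1$, of a simply connected compact
semisimple Lie group.
\end{theorem}

For $SU_q(2)$ one can argue with an approximate identity of central
states. For $SU_q(3)$ there is no finitely supported one, by Arano's
central property~$(T)$ \cite{Arano2018}.

The proofs of the first two theorems rest on one observation. Conjugating
by a quantum group element requires a representation together with a
commuting inverse, and such a pair amounts to a trace. The pair can be
realized in the minimal tensor product only if the trace is amenable. When
the Haar state supplies such a trace, we can average. When a component of
$\G$ has none, conjugation by that component constrains every polynomial,
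but it does not constrain continuous functions supported near the identity.

Section~\ref{sec:average} carries out the averaging, and
Section~\ref{sec:components} derives a spectral gap from the absence of
traces. Section~\ref{sec:factorization} proves the equivalences in
Theorem~\ref{thm:converse}. Sections~\ref{sec:double}
and~\ref{sec:nonkac} construct the examples, and Section~\ref{sec:lie}
proves Theorem~\ref{thm:lie}.

\section{Cocommutative elements and the Haar average}\label{sec:average}

We use the standard theory as presented in \cite{NeshveyevTuset2013}. Write
$\cO=\Pol(\G)$ and $A=\Cu(\G)$, with Haar state $h$, counit $\eps$ and
antipode $S$. Algebraic tensor products are denoted by $\odot$. For a
unitary representation $U=(u_{ij})$ one has $S(u_{ij})=u_{ji}^*$. If $U$ is
irreducible, then in a suitable orthonormal basis
\begin{equation}\label{eq:S2}
 S^2(u_{ij})=r_{ij}u_{ij},\qquad r_{ij}>0 .
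\end{equation}
The unitary antipode $R$ is a $*$-anti-automorphism of $A$. It preserves
each eigenspace of $S^2$ and agrees with $S$ on the fixed space of $S^2$.
The Kac condition means that $S^2=\id$, or equivalently that $h$ is a
trace. We shall use Woronowicz's algebraic result in the following form.

\begin{lemma}[{\cite[Proposition~5.11]{Woronowicz1987}}]\label{lem:algebraic}
An element of $\cO$ is cocommutative if and only if it is a linear
combination of irreducible characters.
\end{lemma}

Call a tracial state $\tau$ on a unital $C^*$-algebra $B$
\emph{$\gamma$-admissible} if the functional
$a\otimes b^{\op}\mapsto\tau(ab)$ is continuous on
$B\otimes_\gamma B^{\op}$, in which case it is a state. Every tracial state
is $\max$-admissible. The $\min$-admissible ones are the amenable traces
\cite[Theorem~6.2.7]{BrownOzawa2008}. Directly from the definition,
admissibility is preserved by convex combinations, by minimal tensor
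products, and by composition with unital $*$-homomorphisms.

The following is Lemeux's argument, arranged so that the tensor norm enters
at a single point. The expectation $E$ is familiar from
\cite{Brannan2012}. The factorization property is used in a similar way by
Crann \cite{Crann2019}, in connection with operator amenability.

\begin{proposition}\label{prop:average}
Let $\G$ be of Kac type, and suppose that $h$ is $\gamma$-admissible on
$A$. There is a unital completely positive map $E:A\to\cK(\G)$ such that
\begin{equation}\label{eq:estimate}
 \|x-E(x)\|\leq\|\Delta_\gamma(x)-\Sigma\Delta_\gamma(x)\|
 \qquad(x\in A).
\end{equation}
\end{proposition}

\begin{proof}
Since $S=R$ is a $*$-isomorphism $A\to A^{\op}$, the hypothesis says that
\begin{equation}\label{eq:mu}
 \mu(a\otimes b)=h(aS(b))
\end{equation}
defines a state on $A\otimes_\gamma A$. The assignment
$a\otimes b\mapsto\Delta(a)\otimes b$ extends to a $*$-homomorphism
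\[
 A\otimes_\gamma A\longrightarrow A\otimes_{\min}(A\otimes_\gamma A).
\]
For $\gamma=\min$ this is functoriality, and for $\gamma=\max$ it is the
universal property. Composing with $\id\otimes\mu$ gives a unital
completely positive map $P:A\otimes_\gamma A\to A$.

Let $U=(u_{ij})$ be irreducible of dimension $d$. The orthogonality
relations give
\[
 P(u_{ij}\otimes u_{kl})
 =\sum_m u_{im}\,h(u_{mj}u_{lk}^*)=\frac{\delta_{jk}}d\,u_{il}.
\]
Consequently
\[
 P\Delta_\gamma(u_{ij})=u_{ij},
 \qquad
 P\Sigma\Delta_\gamma(u_{ij})
 =\sum_kP(u_{kj}\otimes u_{ik})=\frac{\delta_{ij}}d\,\chi_U .
\]
By continuity, $P\Delta_\gamma=\id$ on $A$, and $E=P\Sigma\Delta_\gamma$
takes values in $\cK(\G)$. Since
$x-E(x)=P(\Delta_\gamma(x)-\Sigma\Delta_\gamma(x))$ and $P$ is contractive,
\eqref{eq:estimate} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Apply \eqref{eq:estimate} with $\gamma=\max$ and with $\gamma=\min$. The
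factorization property of $O_N^+$ and $U_N^+$ is proved in
\cite{BhattacharyaWang2016} for $N\neq3$, and in
\cite[Corollary~2.9]{Chirvasitu2020} for all $N\geq2$. The duals of $S_N^+$
and $H_N^{s+}$ are residually finite \cite{BCF2020}, and residual
finiteness implies the factorization property \cite{BBCW2020}.
\end{proof}

The factorization property depends only on the pair $(A,h)$, which is
unchanged by the finite twists used in \cite{Han2026}. Hence such a twist
of the dual of a residually finite group always satisfies character
density.

\section{Components without traces}\label{sec:components}

In this section $\G$ need not be of Kac type. We first show that a
representation with a commuting inverse carries a trace. The middle step,
that a state satisfying \eqref{eq:twisted-trace} is tracial, is closely
related to Anderson-Sackaney's theorem on invariant states
\cite{AndersonSackaney2022}.

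\begin{lemma}\label{lem:inverse}
Let $\psi$ be a state on $A\otimes_{\max}A$ with
$\psi\circ\Delta_{\max}=\eps$. Then $\tau(a)=\psi(a\otimes1)$ is a tracial
state, and
\[
 \psi(a\otimes b)=\tau(aR(b))\qquad(a,b\in A).
\]
\end{lemma}

\begin{proof}
Write $\psi(a\otimes b)=\langle\pi(a)\rho(b)\xi,\xi\rangle$, where $\pi$
and $\rho$ are commuting representations and $\xi$ is a unit vector. For a
unitary representation $U$, put $U_\pi=(\pi(u_{ij}))$ and
$U_\rho=(\rho(u_{ij}))$. The hypothesis says that the unitary
$U_\pi U_\rho$ compresses to the identity on the space of vectors
$v\otimes\xi$. It therefore fixes these vectors, and
$U_\rho(v\otimes\xi)=U_\pi^*(v\otimes\xi)$. In other words,
\begin{equation}\label{eq:inverse}
 \rho(b)\xi=\pi(S(b))\xi\qquad(b\in\cO).
\end{equation}
For $a,b\in\cO$ this gives $\psi(a\otimes b)=\tau(aS(b))$. Moving $\rho(b)$
to the other side of the inner product gives instead
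\[
 \psi(a\otimes b)=\tau(S(b^*)^*a)=\tau(S^{-1}(b)a).
\]
Hence
\begin{equation}\label{eq:twisted-trace}
 \tau(aS^2(c))=\tau(ca)\qquad(a,c\in\cO).
\end{equation}

Let $U$ be irreducible of dimension $d$, in a basis satisfying
\eqref{eq:S2}, and put $p_{ij}=\tau(u_{ij}^*u_{ij})$. By
\eqref{eq:twisted-trace}, $\tau(u_{ij}u_{ij}^*)=r_{ij}p_{ij}$. We have
\[
 \sum_iu_{ij}^*u_{ij}=1,\qquad
 \sum_ju_{ij}u_{ij}^*=1,\qquad
 \sum_iS^2(u_{ij})u_{ij}^*=1,
\]
where the third identity is obtained by applying $S$ to
$\sum_iu_{ji}S(u_{ij})=1$. Applying $\tau$ and summing over the remaining
index yields
\[
 \sum_{i,j}p_{ij}=\sum_{i,j}r_{ij}p_{ij}=\sum_{i,j}r_{ij}^2p_{ij}=d .
\]
Thus $\sum_{i,j}(r_{ij}-1)^2p_{ij}=0$. It follows that $\pi(c)\xi=0$
whenever $c$ is an eigenvector of $S^2$ with eigenvalue different from $1$.
Therefore
\[
 \pi(S^2(c))\xi=\pi(c)\xi,\qquad \pi(S(c))\xi=\pi(R(c))\xi
 \qquad(c\in\cO).
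\]
The first identity and \eqref{eq:twisted-trace} show that $\tau$ is a
trace. The second and \eqref{eq:inverse} give the formula for $\psi$.
\end{proof}

A finite group $Q$ is a \emph{quotient} of $\G$ if $C(Q)$ is embedded in
$\cO$ as a central Hopf $*$-subalgebra. Its minimal projections $e_q$ then
satisfy
\[
 \Delta(e_q)=\sum_{rs=q}e_r\otimes e_s,
 \qquad R(e_q)=S(e_q)=e_{q^{-1}},
 \qquad h(e_q)=|Q|^{-1}.
\]
We call $A_q=e_qA$ a \emph{component}, and we put
\[
 \Delta_{q,r}(a)=(e_q\otimes e_r)\Delta_\gamma(a)\in A_q\otimes_\gamma A_r .
\]
This is a unital $*$-homomorphism on $A$, and it vanishes on $A_s$ for
$s\neq qr$. The \emph{kernel} is the compact quantum group with Hopf
$*$-algebra $e_1\cO$ and coproduct $\Delta_{1,1}$. Its universal
$C^*$-algebra is $A_1$. Let
\[
 Q_\gamma=\{q\in Q:A_q\text{ has a $\gamma$-admissible tracial state}\}.
\]
The counit shows that $1\in Q_\gamma$. If $\tau$ and $\tau'$ are admissible
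on $A_q$ and $A_r$, then $(\tau\otimes\tau')\Delta_{q,r}$ is admissible on
$A_{qr}$. Hence $Q_\gamma$ is a subgroup of $Q$.

\begin{proposition}[Spectral gap]\label{prop:gap}
There are a finite-dimensional unitary representation $U$ and a number
$c<\dim U$ such that
\[
 \Delta_{q,q^{-1}}(\re\chi_U)\leq c
 \quad\text{in }A_q\otimes_\gamma A_{q^{-1}}
 \qquad(q\in Q\setminus Q_\gamma).
\]
If the coefficients of some $U$ generate $\cO$ as a $*$-algebra, then this
$U$ can be used.
\end{proposition}

\begin{proof}
Fix $q\notin Q_\gamma$. Let $\mathcal S_U$ be the compact set of states
$\psi$ on $A_q\otimes_\gamma A_{q^{-1}}$ with
$\psi\Delta_{q,q^{-1}}(\re\chi_U)=\dim U$. Since $\re\chi_U\leq\dim U$, we
have $\mathcal S_{U\oplus V}=\mathcal S_U\cap\mathcal S_V$. If
$\psi\in\mathcal S_U$, then $\psi\Delta_{q,q^{-1}}(u_{ii})=1$ for all $i$.
By unitarity, the GNS vector $\xi$ of the state $\psi\Delta_{q,q^{-1}}$
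then satisfies $u_{ij}\xi=u_{ij}^*\xi=\delta_{ij}\xi$. So this state agrees
with $\eps$ on the $*$-algebra generated by the $u_{ij}$.

Suppose that all $\mathcal S_U$ are nonempty, or that $\mathcal S_U$ is
nonempty for a generating $U$. In either case, using compactness in the
first, we obtain a state $\psi$ with $\psi\Delta_{q,q^{-1}}=\eps$. Regard
$\psi$ as a state on $A\otimes_{\max}A$. Lemma~\ref{lem:inverse} gives a
tracial state $\tau$ on $A_q$ with $\psi(a\otimes b)=\tau(aR(b))$. As $R$
is a $*$-isomorphism $A_{q^{-1}}\to A_q^{\op}$, the trace $\tau$ is
$\gamma$-admissible. This contradicts $q\notin Q_\gamma$.

Thus $\mathcal S_U$ is empty for some $U$, and for every generating $U$.
This is the required inequality for the given $q$. A direct sum of
representations handles all $q\notin Q_\gamma$ at once.
\end{proof}

\section{The factorization property}\label{sec:factorization}

Let $Q$ be a finite quotient of $\G$, acting on a finite abelian group $M$.
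The Hopf $*$-algebra of $M\rtimes\G$ consists of all functions
$z:M\to\cO$, with pointwise $*$-algebra operations and
\begin{equation}\label{eq:semidirect}
\begin{gathered}
 \widetilde\Delta(z)(m,m')
 =\sum_{q\in Q}(e_q\otimes1)\,\Delta\bigl(z(m+qm')\bigr),\\
 \widetilde\eps(z)=\eps(z(0)),
 \qquad
 \widetilde S(z)(m)=\sum_{q\in Q}e_q\,S\bigl(z(-q^{-1}m)\bigr).
\end{gathered}
\end{equation}
It is generated by its Hopf $*$-subalgebras $\cO$ and $C(M\rtimes Q)$, so
it defines a compact quantum group. The universal $C^*$-algebra is
$C(M)\otimes A$, and the Haar state is the product of the uniform measure
on $M$ with $h$. Consequently the Kac condition and the factorization
property pass from $\G$ to $M\rtimes\G$.

\begin{proposition}\label{prop:obstruction}
Let $\G$ be of Kac type, and suppose that $Q_{\min}\neq Q$. Let
$M=(\Z/2\Z)^Q$, with $Q$ permuting the standard basis $(b_q)_{q\in Q}$ by
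left translation. Then some $x\in Z_{\min}(M\rtimes\G)$ has distance $1/2$
from $\cK(M\rtimes\G)$.
\end{proposition}

\begin{proof}
Take $U$ and $c$ from Proposition~\ref{prop:gap}, with $\gamma=\min$.
Choose a continuous function $g:\mathbb R\to[0,1]$ that vanishes on
$(-\infty,c]$ and satisfies $g(\dim U)=1$. Put $f=e_1\,g(\re\chi_U)$. This
element is cocommutative, because $e_1$ and $\re\chi_U$ are. Moreover,
\[
 \eps(f)=1,\qquad
 \Delta_{\min}(f)=\sum_{q\in Q_{\min}}\Delta_{q,q^{-1}}(f).
\]
Let $\varphi$ be the indicator function of $\{b_q:q\in Q_{\min}\}$, and
define $x(m)=\varphi(m)f$. Formula \eqref{eq:semidirect} gives
\[
\begin{aligned}
 \widetilde\Delta(x)(m,m')
 &=\sum_{q\in Q_{\min}}\varphi(m+qm')\,\Delta_{q,q^{-1}}(f),\\
 \Sigma\widetilde\Delta(x)(m,m')
 &=\sum_{q\in Q_{\min}}\varphi(m'+q^{-1}m)\,\Delta_{q,q^{-1}}(f).
\end{aligned}
\]
These sums agree, since $\varphi$ is invariant under the subgroup
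$Q_{\min}$. Thus $x$ is cocommutative.

Now let $z:M\to\cO$ be a cocommutative polynomial, and let $r\in Q$.
Evaluate $\widetilde\Delta(z)=\Sigma\widetilde\Delta(z)$ at $(m,0)$ and
multiply by $e_{r^{-1}}\otimes e_r$. This gives
\[
 (e_{r^{-1}}\otimes e_r)\,\Delta(z(m))
 =(e_{r^{-1}}\otimes e_r)\,\Sigma\Delta(z(rm)).
\]
Apply the functional \eqref{eq:mu} on $\cO\odot\cO$. Because $S^2=\id$, we
have $a_{(1)}S(a_{(2)})=a_{(2)}S(a_{(1)})=\eps(a)1$ in Sweedler notation.
After cancelling the factor $h(e_{r^{-1}})$, we obtain
$\eps(z(m))=\eps(z(rm))$.

Choose $r\notin Q_{\min}$. The functional
$\ell(z)=\eps(z(b_1))-\eps(z(b_r))$ is a difference of two states, it
vanishes on all characters, and $\ell(x)=1$. So the distance in question is
at least $1/2$. It is at most $\|x-\frac12\|\leq\frac12$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main}(ii), applied to $M\rtimes\G$, shows that (a) implies
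(b). Proposition~\ref{prop:obstruction} shows that (b) implies (c).

Assume (c), and let $\tau_q$ be an amenable trace on $A_q$. Put
$h_1=|Q|\,h(e_1\,\cdot\,)$. Since
$e_1\otimes e_q=(1\otimes e_q)\Delta(e_q)$, invariance of $h$ gives
\[
 (h_1\otimes\id)\Delta_{1,q}(a)=|Q|\,h(e_qa)\,e_q\qquad(a\in A).
\]
For $q=1$ this identifies $h_1$ as the Haar state of the kernel, which is
amenable by hypothesis. Applying $\tau_q$ and summing over $q$, we get
\[
 h=\frac1{|Q|}\sum_{q\in Q}(h_1\otimes\tau_q)\Delta_{1,q}.
\]
Thus $h$ is a convex combination of amenable traces, which proves (a).
\end{proof}

\section{Doubling a monoidal equivalence}\label{sec:double}

To produce components without traces, we assemble two monoidally equivalent
quantum groups and their linking algebras into one quantum group. Free
versions of this construction occur as quantum automorphism groups of
disconnected graphs; compare \cite{Sabidussi2024}.

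Let $\G_1$ and $\G_2$ correspond to unitary fiber functors $\Phi_1$ and
$\Phi_2$ on a rigid $C^*$-tensor category $\mathcal C$. We recall the
following facts from \cite[Section~3]{BDV2006} and \cite{Bichon2014}. For
$a,b\in\{1,2\}$ there is a $*$-algebra $\cO_{ab}$, with
$\cO_{aa}=\Pol(\G_a)$, and there are unitaries
\[
 u^{ab,X}\in B(\Phi_bX,\Phi_aX)\odot\cO_{ab}\qquad(X\in\mathcal C)
\]
that are natural and multiplicative in $X$. As $X$ runs over the classes of
irreducible objects, their matrix entries form a basis of $\cO_{ab}$. The
formulas
\[
 \Delta^c_{ab}(u^{ab,X}_{ij})=\sum_ku^{ac,X}_{ik}\otimes u^{cb,X}_{kj},
 \qquad
 S_{ab}(u^{ab,X}_{ij})=(u^{ba,X}_{ji})^*
\]
define $*$-homomorphisms $\cO_{ab}\to\cO_{ac}\odot\cO_{cb}$ and
anti-homomorphisms $\cO_{ab}\to\cO_{ba}$.

Write $S_2=\{+,-\}$, where $+$ is the identity, and set
\[
 \cO=\cO_+\oplus\cO_-,
 \qquad
 \cO_+=\cO_{11}\odot\cO_{22},
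 \qquad
 \cO_-=\cO_{12}\odot\cO_{21}.
\]
Thus the $a$th factor of $\cO_\sigma$ is $\cO_{a,\sigma(a)}$. For
$\sigma,\sigma'\in S_2$, the two maps
\[
 \Delta^{\sigma(a)}_{a,\sigma'\sigma(a)}:
 \cO_{a,\sigma'\sigma(a)}\longrightarrow
 \cO_{a,\sigma(a)}\odot\cO_{\sigma(a),\sigma'\sigma(a)}
 \qquad(a=1,2)
\]
land in disjoint pairs of tensor factors of $\cO_\sigma\odot\cO_{\sigma'}$.
They therefore combine to a $*$-homomorphism
$\cO_{\sigma'\sigma}\to\cO_\sigma\odot\cO_{\sigma'}$. The sum of these four
maps is a unital $*$-homomorphism $\Delta:\cO\to\cO\odot\cO$. The counit is
$\eps\otimes\eps$ on $\cO_+$ and zero on $\cO_-$. The antipode is
$S_{11}\otimes S_{22}$ on $\cO_+$ and $\Sigma\circ(S_{12}\otimes S_{21})$
on $\cO_-$.

Consider the block matrices
\[
 U^X=\begin{pmatrix}
 u^{11,X}\otimes1&u^{12,X}\otimes1\\
 1\otimes u^{21,X}&1\otimes u^{22,X}
 \end{pmatrix},
\]
with diagonal blocks over $\cO_+$ and off-diagonal blocks over $\cO_-$.
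Each $U^X$ is unitary, being block diagonal on one summand and block
antidiagonal on the other. The entries of these matrices generate $\cO$,
and by construction
\[
 (\id\otimes\Delta)U^X=U^X_{12}U^X_{13},\qquad
 (\id\otimes\eps)U^X=1,\qquad
 (\id\otimes S)U^X=(U^X)^*.
\]
Hence $\cO$ is a Hopf $*$-algebra generated by coefficients of unitary
corepresentations. We call the resulting compact quantum group $\D$ the
\emph{double} of the pair. It has quotient $S_2$, with kernel
$\G_1\times\G_2$. If $X$ generates $\mathcal C$, then $U^X$ is a
fundamental representation of $\D$.

\begin{lemma}[Symmetry]\label{lem:symmetry}
If $z=z_++z_-\in\cO$ is cocommutative, then
\[
 z_+=\sum_{X,Y}c_{XY}\,\chi^1_X\otimes\chi^2_Y
 \qquad\text{with}\qquad c_{XY}=c_{YX},
\]
where $X,Y$ are irreducible and $\chi^a_X$ denotes the character of $X$ on
$\G_a$.
\end{lemma}

\begin{proof}
The $(+,+)$ component of $\Delta(z)=\Sigma\Delta(z)$ says that $z_+$ is
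cocommutative for $\G_1\times\G_2$. By Lemma~\ref{lem:algebraic}, $z_+$ has
an expansion of the stated form. The $(-,-)$ component of $\Delta(z)$ is
$\sum c_{XY}T_{XY}$, where
\[
 T_{XY}=\sum_{i,j,k,l}
 \bigl(u^{12,X}_{ij}\otimes u^{21,Y}_{kl}\bigr)\otimes
 \bigl(u^{12,Y}_{lk}\otimes u^{21,X}_{ji}\bigr).
\]
These tensors are linearly independent, and $\Sigma T_{XY}=T_{YX}$.
\end{proof}

Our first example completes the proof of Theorem~\ref{thm:converse}. The
use of projective representations of a Kazhdan group is a standard device;
see \cite{ISW2020}.

\begin{proposition}\label{prop:kac-example}
Let $\Gamma=\Z^4\rtimes Sp_4(\Z)$. There is a compact matrix quantum group
of Kac type with quotient $S_2$ and kernel $\widehat{\Gamma\times\Gamma}$
whose nontrivial component has no amenable trace.
\end{proposition}

\begin{proof}
Let $\beta$ be the standard symplectic form on $\Z^4$, let $\theta$ be
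irrational, and define a two-cocycle on $\Gamma$ by
\[
 \omega\bigl((v,g),(w,g')\bigr)=\exp\bigl(2\pi i\theta\,\beta(v,gw)\bigr).
\]
It gives a second fiber functor on the category of $\Gamma$-graded Hilbert
spaces. For the resulting pair, $\cO_{11}=\cO_{22}=\C[\Gamma]$, while
$\cO_{12}$ and $\cO_{21}$ are the group algebras twisted by $\omega$ and
$\overline\omega$. The double is a matrix quantum group because $\Gamma$ is
finitely generated. It is of Kac type because each $U^g$, $g\in\Gamma$, is
a $2\times2$ matrix whose transpose is also unitary.

An amenable trace on $A_-$ would pull back to one on the full twisted group
algebra $C^*(\Gamma,\omega)$. For a faithful representation $\pi$ of that
algebra, the unitary representation $\pi\otimes\overline\pi$ of $\Gamma$
would then have almost invariant vectors. The group $\Gamma$ is a lattice
in $\mathbb R^4\rtimes Sp_4(\mathbb R)$, so it has property~$(T)$
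\cite[Sections~1.5 and~1.7]{BHV2008}. Hence a nonzero Hilbert--Schmidt
operator would commute with $\pi$, and $\pi$ would have a subrepresentation
of finite dimension $n\geq1$. If $\beta(v,w)=1$, then
$\pi(v)\pi(w)=e^{4\pi i\theta}\pi(w)\pi(v)$. Taking determinants gives
$e^{4\pi in\theta}=1$, which is impossible.
\end{proof}

The group $\Gamma\times\Gamma$ is residually finite, so the kernel has the
factorization property \cite{Kirchberg1994}. This proves the last assertion
of Theorem~\ref{thm:converse}.

\section{A counterexample for every tensor norm}\label{sec:nonkac}

For a real matrix $F$ with $F^2=1$, the quantum group $O_F^+$ is generated
by the entries of a unitary matrix $u$ with $u=F\overline uF^{-1}$. Its
fundamental character $\chi$ is self-adjoint, and its irreducible
characters are $p_n(\chi)$, $n\geq0$, where the Chebyshev polynomials $p_n$
do not depend on $F$ \cite{Banica1996}. By \cite[Section~5]{BDV2006}, two
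such matrices with $\Tr(F_1^*F_1)=\Tr(F_2^*F_2)$ give monoidally equivalent
quantum groups. The equivalence matches the fundamental representations,
and the corresponding unitary over $\cO_{12}$ satisfies
\begin{equation}\label{eq:linking}
 u^{12}=F_1\,\overline{u^{12}}\,F_2^{-1}.
\end{equation}

We choose two matrices with the same size and the same quantum dimension,
but with different singular values. Put
\[
 J(\lambda)=\begin{pmatrix}0&\lambda\\ \lambda^{-1}&0\end{pmatrix},
 \qquad t=\frac{3+\sqrt5}2,
\]
and let $F_1=J(1)\oplus J(\sqrt t)$ and $F_2=J(\sqrt2)\oplus J(\sqrt2)$.
Then
\[
 F_1^*F_1=\diag(1,1,t^{-1},t),
 \qquad
 F_2^*F_2=\diag(\tfrac12,2,\tfrac12,2),
\]
and both traces equal $5$. Let $\D$ be the double of $O_{F_1}^+$ and
$O_{F_2}^+$. Its fundamental representation $U$ has dimension $8$, and
\[
 \chi_U=\chi_1+\chi_2 ,
\]
where $\chi_1=\chi\otimes1$ and $\chi_2=1\otimes\chi$ are commuting
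self-adjoint elements of $\cO_+$.

\begin{lemma}\label{lem:no-trace}
The component $A_-$ of $\Cu(\D)$ has no tracial state.
\end{lemma}

\begin{proof}
A tracial state on $A_-$ would give one, say $\tau$, on $\cO_{12}$. Write
$u^{12}=(u_{ij})$, and let $\alpha_i$ and $\beta_j$ be the diagonal entries
of $F_1^*F_1$ and $F_2^*F_2$. By \eqref{eq:linking} and polar
decomposition, the matrix with entries $(\alpha_i/\beta_j)^{1/2}u_{ij}^*$
is unitary. Hence
\[
 \sum_j\beta_j^{-1}u_{ij}^*u_{ij}=\alpha_i^{-1},
 \qquad
 \sum_ju_{ij}u_{ij}^*=1 .
\]
Choose $i$ with $\alpha_i=t^{-1}$. Since $\beta_j^{-1}\leq2$ and $\tau$ is
a trace,
\[
 t=\sum_j\beta_j^{-1}\tau(u_{ij}^*u_{ij})
 \leq2\sum_j\tau(u_{ij}u_{ij}^*)=2 .
\]
But $t>2$.
\end{proof}

As in \cite{Han2026}, we bound the distance to the characters by evaluating
a difference of two states.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By Lemma~\ref{lem:no-trace} and Proposition~\ref{prop:gap}, there is a
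number $c\in[4,8)$ such that
\begin{equation}\label{eq:gap-example}
 \Delta_{-,-}(\chi_1)+\Delta_{-,-}(\chi_2)\leq c
 \qquad\text{in }A_-\otimes_{\max}A_- .
\end{equation}
Fix $s$ with $c-4<s<4$. Choose a continuous function
$g:\mathbb R^2\to[0,1]$ that vanishes on the half-plane $s_1+s_2\leq c$ and
satisfies
\[
 g(4,s)=1,\qquad g(s,4)=0 .
\]
Define $x=g(\chi_1,\chi_2)$ by functional calculus in $A_+$.

We check the four components of $\Delta_{\max}(x)$. The $(+,-)$ and $(-,+)$
components vanish because $x\in A_+$. The $(-,-)$ component is
$g(\Delta_{-,-}(\chi_1),\Delta_{-,-}(\chi_2))$, which is zero by
\eqref{eq:gap-example}. The $(+,+)$ component is invariant under the flip,
because $\Delta_{+,+}(\chi_1)$ and $\Delta_{+,+}(\chi_2)$ are. Thus
$x\in Z_{\max}(\D)$.

For $|\zeta|=1$, the scalar matrix
$\diag(\zeta,\overline\zeta,\zeta,\overline\zeta)$ satisfies the defining
relations of both $O_{F_1}^+$ and $O_{F_2}^+$. Its trace takes every value
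in $[-4,4]$. So there are one-dimensional representations $\eta,\eta'$ of
$\Cu(\D)$ that vanish on $A_-$ and satisfy
\[
 (\eta(\chi_1),\eta(\chi_2))=(4,s),
 \qquad
 (\eta'(\chi_1),\eta'(\chi_2))=(s,4).
\]
By Lemma~\ref{lem:symmetry}, the $+$ component of any character of $\D$ has
the form $\sum c_{mn}\,p_m(\chi_1)p_n(\chi_2)$ with $c_{mn}=c_{nm}$.
Therefore $\ell=\eta-\eta'$ annihilates $\cK(\D)$. On the other hand,
$\ell(x)=1$ and $\|\ell\|\leq2$, so $\dist(x,\cK(\D))\geq\frac12$. Since
$0\leq x\leq1$, the constant $\frac12$ attains this distance.
\end{proof}

\section{Fusion rules of Lie type}\label{sec:lie}

In the reduced algebra, averaging can be replaced by an argument that uses
only the fusion rules. A cocommutative element acts on the span of the
characters as a limit of band operators, and we translate it deep into the
Weyl chamber. This is a form of Roe's invariant translation approximation
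property \cite{Roe2003} for the fusion ring.

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $L$ be the Lie group, with maximal torus $T$, weight lattice
$\Lambda=\widehat T$ and Weyl group $W$. Let $\varrho$ be half the sum of
the positive roots. Index $\Irr(\G)$ by the dominant weights, and write
$\cO_\lambda$ for the coefficient space of $\lambda$. Let $\Omega$ be the
cyclic vector in $L^2(\G)$, and let $\cH_0$ be the closed span of the
orthonormal vectors $\chi_\lambda\Omega$. Denote by $Z$ the $C^*$-algebra
of cocommutative elements of $\Cr(\G)$.

\emph{Step 1: $Z$ acts on $\cH_0$ by multiplication operators.}
The Peter--Weyl projection $P_\lambda:\Cr(\G)\to\cO_\lambda$ is bounded and
satisfies $(P_\lambda\otimes P_\lambda)\Delta=\Delta P_\lambda$. For
$z\in Z$, Lemma~\ref{lem:algebraic} therefore gives
$P_\lambda(z)=c_\lambda(z)\chi_\lambda$ for a scalar $c_\lambda(z)$. Hence
$z\Omega\in\cH_0$, and
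\begin{equation}\label{eq:trace-on-Z}
 h(z\chi_\lambda^*)=c_\lambda(z)=h(\chi_\lambda^*z).
\end{equation}
Since $Z$ is an algebra containing the characters, it leaves $\cH_0$
invariant. The resulting representation of $Z$ is isometric, because $h$ is
faithful on $\Cr(\G)$.

Fix $x\in Z$. The characters commute with each other, so
\eqref{eq:trace-on-Z} gives
\[
 h(\chi_\mu^*x\chi_\lambda)=h(\chi_\lambda\chi_\mu^*x)
 =h(\chi_\mu^*\chi_\lambda x).
\]
Thus $x\chi_\lambda\Omega=\chi_\lambda x\Omega$. Identify $\cH_0$ with the
space of class functions in $L^2(L)$ by matching the characters. Then $x$
acts as multiplication by the class function $f$ that corresponds to
$x\Omega$, and $f$ is essentially bounded. We regard $f$ as a $W$-invariant
element of $L^\infty(T)$. Weyl's character and integration formulas give
\begin{equation}\label{eq:weyl}
 \langle x\chi_\lambda\Omega,\chi_\mu\Omega\rangle
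 =\sum_{w\in W}\det(w)\,
 \widehat f\bigl(\mu+\varrho-w(\lambda+\varrho)\bigr).
\end{equation}

\emph{Step 2: $f$ is continuous.}
Fix a free ultrafilter on $\mathbb N$. For $y\in\Cr(\G)$ and
$\lambda,\mu\in\Lambda$, define
\[
 \Theta(y)_{\mu\lambda}
 =\lim_n\,\langle y\chi_{\lambda+2n\varrho}\Omega,
 \chi_{\mu+2n\varrho}\Omega\rangle ,
\]
where the limit is taken along the ultrafilter. This makes sense because
the shifted weights are dominant for large $n$. The matrix $\Theta(y)$
defines an operator on $\ell^2(\Lambda)$ of norm at most $\|y\|$. After the
shift, the terms of \eqref{eq:weyl} with $w\neq1$ tend to zero by the
Riemann--Lebesgue lemma. Hence $\Theta(x)$ is convolution by $\widehat f$.

If $a\in\cO_\nu$ and
$\langle a\chi_\lambda\Omega,\chi_\mu\Omega\rangle\neq0$, then $\mu$ occurs
in $\nu\otimes\lambda$. In that case $\mu-\lambda$ is a weight of the
representation $\nu$ of $L$. So for every $a\in\Pol(\G)$, the matrix
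$\Theta(a)$ is supported on finitely many diagonals
$\mu-\lambda=\text{const}$. For $t\in T$, let $D_t$ be the diagonal unitary
on $\ell^2(\Lambda)$ with entries $\lambda(t)$. The map
$t\mapsto D_t\Theta(a)D_t^*$ is then norm continuous. By approximation, the
same holds with $x$ in place of $a$. But $D_t\Theta(x)D_t^*$ is convolution
by the Fourier transform of the translate $f(t\,\cdot\,)$. Thus translation
of $f$ is continuous in the $L^\infty$ norm, and $f$ agrees almost
everywhere with a continuous function.

A continuous $W$-invariant function on $T$ is a uniform limit of linear
combinations of characters of $L$. Since $Z$ acts isometrically on $\cH_0$,
the corresponding combinations of characters of $\G$ converge to $x$.
Finally, $G_q$ has the classical fusion rules and is coamenable
\cite[Sections~2.4 and~2.7]{NeshveyevTuset2013}, so $\Cu(G_q)=\Cr(G_q)$.
\end{proof}

Two natural cases are not decided here. One is that of an arbitrary
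coamenable quantum group not of Kac type. The other is that of the
universal completions of $O_F^+$ and $U_F^+$ when they are neither
coamenable nor of Kac type. Theorem~\ref{thm:lie} does apply to the reduced
completion of $O_F^+$, whose fusion rules are those of $SU(2)$.

\end{document}
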